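\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Conf}{Conf}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Sobolev inequalities between total $Q$-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sharp constants, Sobolev inequality, $Q$-curvature, trace inequality}
\subjclass[2020]{Primary 53C18; Secondary 46E35}

\begin{abstract}
Ge, Wang, and Wei conjectured a sharp inequality between the total $Q$-curvatures of orders $2k$ and $2l$, $0<l<k<n/2$, of a conformally round metric on $S^n$ whose $Q$-curvature of order $2l$ is positive. We prove their conjecture, and we allow real orders provided $l\leq n/2-1$. We also classify the local minimizers, extending a theorem of Case for $l=0$. The inequality follows from a sharp trace inequality which has no curvature hypothesis. The sign condition is unnecessary when $l=1$ and $k\geq2$, but cannot in general be dropped when $l\geq3$. The proof is a Frank--Lieb argument in which commutators of two different orders are compared by means of a positivity-preserving resolvent.
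\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $(S^n,g_0)$, $n\geq3$, be the unit sphere in $\bR^{n+1}$, with normalized volume measure $\sigma$. For real $0\leq k<\frac n2$, let $L_{2k}$ be the conformally covariant operator which multiplies spherical harmonics of degree $j$ by $\Gamma(j+\frac n2+k)/\Gamma(j+\frac n2-k)$; see~\cite{Branson}. For integer $k$ this is the GJMS operator~\cite{GJMS}. Put
\[ E_s(u):=\frac{\Gamma(s)}{\Gamma(n-s)}\int_{S^n}u\,L_{2k}u\,d\sigma,\qquad s:=\frac n2-k . \]
If $u$ is positive, then $E_s(u)$ is the total $Q$-curvature of order $2k$ of the metric $u^{2/s}g_0$, divided by that of $g_0$. In this notation, the sharp Sobolev inequality of Lieb~\cite{Lieb} and Beckner~\cite{Beckner} reads
\begin{equation}
\label{eqn:beckner}
\lVert u\rVert_{L^{n/s}(\sigma)}^2\leq E_s(u).
\end{equation}
Its extremals are the multiples of $\Omega_\xi^s$, where
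\[ \Omega_\xi(x):=\frac{(1-|\xi|^2)^{1/2}}{1+\xi\cdot x},\qquad \xi\in\bR^{n+1},\ |\xi|<1 . \]
Frank and Lieb~\cite{FrankLieb} proved the dual form of~\eqref{eqn:beckner} by summing second variations over the coordinate functions. Case~\cite[Theorem~1.1]{Case} applied their method directly to the GJMS operators, and showed that every positive local minimizer of the Sobolev quotient is one of these extremals.

Inequality~\eqref{eqn:beckner} compares a total $Q$-curvature with the volume. One can ask for more, namely a comparison of two total $Q$-curvatures, as is known for the $\sigma_k$-curvatures~\cite{GeWang,GuanWang}. Ge, Wang, and Wei~\cite[Conjecture~1]{GWW} conjectured the sharp comparison between orders $2k$ and $2l$, for all integers $0<l<k<\frac n2$, among metrics whose $Q$-curvature of order $2l$ is positive. They proved it for $(k,l)=(2,1)$, announced it for $(k,l)=(3,1)$, and asked whether a positivity assumption is needed. Frank, Ge, Wang, and Wei~\cite{FGWW} then used rearrangement to remove that assumption for $(k,l)=(2,1)$. To our knowledge, no case with $l\geq2$ was known.

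We prove the conjecture in full. Throughout, we write
\[ s:=\frac n2-k,\qquad t:=\frac n2-l,\qquad p:=\frac ts=\frac{n-2l}{n-2k}, \]
and assume that $k$ and $l$ are real numbers with
\begin{equation}
\label{eqn:range}
0<l<k<\frac n2,\qquad l\leq\frac n2-1 .
\end{equation}
Equivalently, $0<s<t<\frac n2$ and $t\geq1$. The second condition in~\eqref{eqn:range} follows from the first when $k-l\geq1$, so it is no restriction for GJMS operators.

\begin{thm}
\label{thm:main}
Assume~\eqref{eqn:range}. Let $u\in C^\infty(S^n)$ be positive with $L_{2l}(u^p)\geq0$; that is, let $u^{2/s}g_0$ have nonnegative $Q$-curvature of order $2l$. Then
\begin{equation}
\label{eqn:main}
E_t(u^p)\leq E_s(u)^p .
\end{equation}
Equality holds if and only if $u=c\,\Omega_\xi^s$ for some $c>0$ and $|\xi|<1$.
\end{thm}

\begin{thm}
\label{thm:local}
Assume~\eqref{eqn:range}. Let $u$ be a local minimizer, in the $C^\infty$ topology, of the quotient $E_s(u)/E_t(u^p)^{1/p}$ on positive smooth functions. If $L_{2l}(u^p)\geq0$, then $u=c\,\Omega_\xi^s$ for some $c>0$ and $|\xi|<1$.
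\end{thm}

At the endpoint $l=0$ the sign condition is vacuous, and these statements become~\eqref{eqn:beckner} and Case's theorem, respectively.

Theorem~\ref{thm:main} is a special case of an inequality valid for all functions. For $r<\frac n2$, let $K_r(x,y):=c_r(1-x\cdot y)^{-r}$, with $c_r$ chosen so that $\int K_r(x,y)\,d\sigma(y)=1$. The potential and the energy of a measure $\beta$ are
\[ K_r\beta(x):=\int K_r(x,y)\,d\beta(y),\qquad I_r(\beta):=\int K_r\beta\,d\beta . \]
Denote by $\mM_r$ the set of nonzero, nonnegative, finite Borel measures with $I_r(\beta)<\infty$.

\begin{thm}
\label{thm:trace}
Assume~\eqref{eqn:range}. For all $u\in W^{k,2}(S^n)$ and $\beta\in\mM_t$,
\begin{equation}
\label{eqn:trace}
\int_{S^n}|u|^p\,d\beta\leq E_s(u)^{p/2}I_t(\beta)^{1/2} .
\end{equation}
For $u\neq0$, equality holds if and only if $u=c\,\Omega_\xi^s$ and $\beta=c'\,\Omega_\xi^{n-t}\sigma$ for some $c\neq0$, $c'>0$, and $|\xi|<1$.
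\end{thm}

The left side is understood in the trace sense of Lemma~\ref{lem:trace}. Without the sharp constant, inequalities of this type are classical in potential theory~\cite{AdamsHedberg}. Letting $l\to0$ in~\eqref{eqn:trace} recovers~\eqref{eqn:beckner}; see Remark~\ref{rk:endpoints}.

Our last main result addresses the question of Ge, Wang, and Wei about the sign condition. Part~(i) extends the theorem of~\cite{FGWW} from $k=2$ to all $k\geq2$.

\begin{thm}
\label{thm:sign}
Assume~\eqref{eqn:range}.
\begin{enumerate}
\item[(i)] If $l=1$ and $k\geq2$, then $E_t(|u|^p)\leq E_s(u)^p$ for every $u\in W^{k,2}(S^n)$, with equality if and only if $u$ is a multiple of some $\Omega_\xi^s$.
\item[(ii)] If $l\geq3$ and $n\geq10k-8l$, then $E_t(u^p)/E_s(u)^p$ is unbounded on positive smooth functions.
\end{enumerate}
\end{thm}

We do not decide whether the sign condition is needed in the other cases, notably $l=2$. Nor do we treat the fractional orders $\frac n2-1<l<k<\frac n2$; see Remark~\ref{rk:range}.

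The Frank--Lieb argument combines a second variation, a balancing condition, and a commutator identity. Here the second variation produces two commutators, one of each order. Each measures how far a function is from being constant, but they enter with opposite signs, so it is not enough to estimate them separately. We compare them by using the following description. Let $\lambda_j:=j(j+n-1)$ and $b_r:=(r-1)(n-r)$. For $0<r<\frac n2$, let $R_r$ be the operator which fixes constants and multiplies spherical harmonics of degree $j\geq1$ by $b_r/(\lambda_j+b_r)$.

\begin{thm}
\label{thm:commutator}
Let $0<r<\frac n2$, and let $x^0,\dotsc,x^n$ be the coordinate functions. Then
\[ \sum_{i=0}^n x^i[K_r,x^i]=-\frac{n-2r}{n-r}R_rK_r \]
on $C^\infty(S^n)$. If $r\geq1$, then $R_r$ is an integral operator with nonnegative kernel.
\end{thm}

The identity is the eigenvalue computation of~\cite{FrankLieb} in operator form, and is the counterpart for $L_{2k}^{-1}$ of~\cite[Theorem~1.3]{Case}. The new point is the use of positivity. The Euler equations for~\eqref{eqn:trace} make one potential a convex function of the other, and averaging a tangent-line inequality against $R_t$ gives exactly the comparison required. To obtain maximizers we lower the exponent. Here we borrow an idea of Hang and Wang~\cite{HangWang}: subcritical maximizers are automatically balanced.

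Section~\ref{sec:potentials} collects the facts about Riesz potentials that we use. Section~\ref{sec:commutator} contains the proof of Theorem~\ref{thm:commutator} and the comparison of commutators. Theorems~\ref{thm:main}, \ref{thm:local}, and~\ref{thm:trace} are proved in Section~\ref{sec:frank-lieb}, and Theorem~\ref{thm:sign} in Section~\ref{sec:sign}.

\section{Some facts about Riesz potentials}
\label{sec:potentials}

Let $\Pi_j$ be the projection onto spherical harmonics of degree $j$, acting on functions or measures. Unlabeled norms and inner products are those of $L^2(\sigma)$. For $-1<r<\frac n2$, the Funk--Hecke formula gives~\cite{FrankLieb}
\begin{equation}
\label{eqn:funk-hecke}
c_r=\frac{2^r\,\Gamma(\frac n2)\Gamma(n-r)}{\Gamma(\frac n2-r)\Gamma(n)},\qquad
K_r\Pi_j=\kappa_r(j)\Pi_j,\qquad
\kappa_r(j):=\prod_{i=0}^{j-1}\frac{r+i}{n-r+i}.
\end{equation}
From now on $0<r<\frac n2$. Then $K_r$ is a positive multiple of $L_{n-2r}^{-1}$, and
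\[ E_r(u)=\sum_{j\geq0}\kappa_r(j)^{-1}\lVert\Pi_ju\rVert^2 \]
is the square of a Hilbert norm on $H_r:=W^{\frac n2-r,2}(S^n)$. We write $E_r(\cdot,\cdot)$ and $I_r(\cdot,\cdot)$ for the associated bilinear forms. If $r<r'$, then $\kappa_r(j)\leq\kappa_{r'}(j)$, the ratio $\kappa_r(j)/\kappa_{r'}(j)$ tends to zero as $j\to\infty$, and the kernel $K_r$ is at most a constant times $K_{r'}$. The kernel $K_r$ is bounded below by a positive constant, and elements of $\mM_r$ have no atoms.

We use the standard formula
\begin{equation}
\label{eqn:parseval}
I_r(\alpha,\beta)=\int K_r\alpha\,d\beta=\sum_{j\geq0}\kappa_r(j)\langle\Pi_j\alpha,\Pi_j\beta\rangle .
\end{equation}
It holds in $[0,\infty]$ when $\alpha=\beta\geq0$. By polarization it holds, with absolutely convergent integrals, for signed measures with $I_r(|\alpha|),I_r(|\beta|)<\infty$. To verify it, note that the smooth kernels $c_r(1-\tau x\cdot y)^{-r}$, $0<\tau<1$, are bounded by $2^rK_r$ and converge pointwise to $K_r$ as $\tau\to1$. They are power series in $\tau x\cdot y$ with positive coefficients, so their eigenvalues increase to $\kappa_r(j)$. Fatou's lemma and dominated convergence now give~\eqref{eqn:parseval}. In particular,
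\[ E_r(K_r\alpha)=I_r(\alpha),\qquad \alpha(S^n)^2\leq I_r(\alpha). \]

Every $\Phi\in\Conf(S^n)$ satisfies $\Phi^\ast g_0=\Omega_\xi^2g_0$ for some $|\xi|<1$, every such $\xi$ occurs, and
\[ 1-\Phi(x)\cdot\Phi(y)=\Omega_\xi(x)\Omega_\xi(y)(1-x\cdot y). \]
For $u\in H_r$ and $\alpha\in\mM_r$, set $u^\Phi:=(\Omega_\xi^{-r}u)\circ\Phi^{-1}$ and $\alpha^\Phi:=\Phi_\ast(\Omega_\xi^r\alpha)$. Then
\begin{equation}
\label{eqn:covariance}
K_r(\alpha^\Phi)=(K_r\alpha)^\Phi,\qquad I_r(\alpha^\Phi)=I_r(\alpha),\qquad E_r(u^\Phi)=E_r(u).
\end{equation}
A measure $\mu$ is \emph{balanced} if $\int x^i\,d\mu=0$ for all $i$. By Hersch's lemma~\cite{Hersch,Laugesen}, for every probability measure $\mu$ on $S^n$ without atoms there is a $\Phi\in\Conf(S^n)$ such that $\Phi_\ast\mu$ is balanced.

We next prove~\eqref{eqn:trace} with a nonsharp constant.

\begin{lem}
\label{lem:trace}
Let $1<a\leq p$ and put $r:=t/a\in[s,t)$. There is a constant $N$ such that
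\begin{equation}
\label{eqn:rough}
\lVert u\rVert_{L^a(\beta)}\leq N\,E_r(u)^{1/2}I_t(\beta)^{1/(2a)}
\end{equation}
for all $u\in C^\infty(S^n)$ and $\beta\in\mM_t$. Hence restriction extends to a bounded trace map $H_s\to L^a(\beta)$. Moreover:
\begin{enumerate}
\item[(i)] If $h\in L^{a/(a-1)}(\beta)$, then $I_s(|h|\beta)<\infty$, and $\int uh\,d\beta=E_s(u,K_s(h\beta))$ for all $u\in H_s$.
\item[(ii)] If $I_s(|\alpha|)<\infty$, then the trace of $K_s\alpha$ agrees $\beta$-almost everywhere with the pointwise potential $K_s\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
H\"older's inequality for $\beta\otimes\beta$ gives
\[ I_r(|h|\beta)\leq c_rc_t^{-1/a}I_t(\beta)^{1/a}\lVert h\rVert_{L^{a/(a-1)}(\beta)}^2 . \]
For smooth $u$, the Cauchy--Schwarz inequality and~\eqref{eqn:parseval} give $|\int uh\,d\beta|^2\leq E_r(u)I_r(h\beta)$. Thus~\eqref{eqn:rough} follows by duality. The trace exists because $E_r\leq E_s$. Since $s\leq r$, we also have $I_s(|h|\beta)<\infty$. The identity in~(i) holds for smooth $u$, and hence for all $u\in H_s$. Applying it to $u=K_s\alpha$ and using~\eqref{eqn:parseval} shows that the trace and the potential have the same integral against $h\beta$ for every bounded $h$. This proves~(ii).
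\end{proof}

For $1<a\leq p$, define
\begin{equation}
\label{eqn:Ca}
C_a:=\sup\left\{\int|u|^a\,d\beta \;:\; u\in H_s,\ \beta\in\mM_t,\ E_s(u)=I_t(\beta)=1\right\}.
\end{equation}
Lemma~\ref{lem:trace} and the pair $(1,\sigma)$ show that $1\leq C_a<\infty$.

\begin{lem}
\label{lem:existence}
If $1<a<p$, then the supremum~\eqref{eqn:Ca} is attained. For every maximizer $(u,\beta)$, the measure $|u|^a\beta$ is balanced.
\end{lem}

\begin{proof}
Let $(u_m,\beta_m)$ be a maximizing sequence. Since $\beta_m(S^n)\leq1$, we may assume that $u_m\rightharpoonup u$ in $H_s$ and $\beta_m\rightharpoonup\beta$ as measures. Then $E_s(u)\leq1$ and, by~\eqref{eqn:parseval}, $I_t(\beta)\leq1$. Put $S_J:=\sum_{j\leq J}\Pi_j$ and $r:=t/a>s$. By~\eqref{eqn:rough},
\[ \lVert u_m-S_Ju_m\rVert_{L^a(\beta_m)}\leq N\sup_{j>J}\bigl(\kappa_s(j)/\kappa_r(j)\bigr)^{1/2}, \]
and the same bound holds for $(u,\beta)$. The right side tends to zero as $J\to\infty$. For fixed $J$, the polynomials $S_Ju_m$ converge uniformly to $S_Ju$. Therefore $\int|u|^a\,d\beta=C_a$, and homogeneity forces $E_s(u)=I_t(\beta)=1$.

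If $(u,\beta)$ is any maximizer, then $(u^\Phi,\beta^\Phi)$ is admissible by~\eqref{eqn:covariance}, and
\begin{equation}
\label{eqn:transform}
\int|u^\Phi|^a\,d\beta^\Phi=\int\Omega_\xi^{t-as}|u|^a\,d\beta .
\end{equation}
The right side is thus maximal at $\xi=0$. Its gradient there is $-(t-as)\int x\,|u|^a\,d\beta$, and $t-as\neq0$.
\end{proof}

\section{Commutator identities}
\label{sec:commutator}

We first compute the commutator of each order, and then compare the two.

\begin{proof}[Proof of Theorem~\ref{thm:commutator}]
Since $\sum(x^i)^2=1$, the operator $\sum x^i[K_r,x^i]$ has kernel
\[ (x\cdot y-1)K_r(x,y)=-\frac{c_r}{c_{r-1}}K_{r-1}(x,y)=-\frac{n-2r}{n-r}K_{r-1}(x,y). \]
For $j\geq1$, formula~\eqref{eqn:funk-hecke} gives
\[ \frac{\kappa_{r-1}(j)}{\kappa_r(j)}=\frac{(r-1)(n-r)}{(j+r-1)(j+n-r)}=\frac{b_r}{\lambda_j+b_r}, \]
where the denominator is positive. Hence $K_{r-1}=R_rK_r$. If $r=1$, then $R_r=\Pi_0$ has kernel $1$. If $r>1$, then $b_r>0$ and
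\[ R_r=b_r(b_r-\Delta)^{-1}=b_r\int_0^\infty e^{-b_r\tau}e^{\tau\Delta}\,d\tau , \]
which has a nonnegative kernel.
\end{proof}

For $0<q<\frac n2$ and $\alpha\in\mM_r$ with $I_r(\alpha)=1$, define the \emph{deficit}
\[ \delta_{r,q}(\alpha):=\sum_{j\geq1}\frac{\lambda_j}{\lambda_j+b_q}\kappa_r(j)\lVert\Pi_j\alpha\rVert^2\geq0 . \]
Since $b_q$ is increasing on $(0,\frac n2)$,
\begin{equation}
\label{eqn:monotone}
\delta_{s,t}(\alpha)\leq\delta_{s,s}(\alpha).
\end{equation}
Since $b_t\geq0$ and $\lambda_j\geq n$ for $j\geq1$,
\begin{equation}
\label{eqn:coercive}
1-\alpha(S^n)^2=\sum_{j\geq1}\kappa_s(j)\lVert\Pi_j\alpha\rVert^2\leq\frac{n+b_t}{n}\,\delta_{s,t}(\alpha).
\end{equation}

\begin{cor}
\label{cor:commutator}
Let $\alpha\in\mM_r$ with $I_r(\alpha)=1$. Then
\begin{align}
\label{eqn:trace-formula}
\sum_{i=0}^nI_r(x^i\alpha)&=\frac{r+(n-2r)\delta_{r,r}(\alpha)}{n-r},\\
\label{eqn:deficit}
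\delta_{r,t}(\alpha)&=1-\int R_t(K_r\alpha)\,d\alpha ,
\end{align}
where $R_t(K_r\alpha)(x)=\int R_t(x,y)K_r\alpha(y)\,d\sigma(y)$ is defined pointwise.
\end{cor}

\begin{proof}
Theorem~\ref{thm:commutator} is equivalent to
\[ (n-r)\sum_i x^iK_rx^i=\bigl(r+(n-2r)(1-R_r)\bigr)K_r . \]
Both sides define continuous quadratic forms on the dual of $H_r$. Evaluating them at $\alpha$ gives~\eqref{eqn:trace-formula}.

The kernels $R_t$ and $K_r$ are nonnegative functions of $x\cdot y$, so they commute under composition. Thus $R_t(K_r\alpha)$ is, at every point, the potential of the nonnegative measure $(R_t\alpha)\sigma$. This measure has finite energy because the eigenvalues of $R_t$ lie in $[0,1]$. Now~\eqref{eqn:deficit} follows from~\eqref{eqn:parseval}.
\end{proof}

The comparison applies to solutions of the Euler equations of~\eqref{eqn:Ca}. One of these is an inequality, since $\beta$ need not have full support.

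\begin{defn}
\label{defn:critical}
Let $1<a\leq p$ and $C>0$. Let $\alpha\in\mM_s$ and $\beta\in\mM_t$ satisfy $I_s(\alpha)=I_t(\beta)=1$, and put $u:=K_s\alpha$ and $v:=K_t\beta$. We call $(\alpha,\beta)$ an \emph{$(a,C)$-critical pair} if
\begin{equation}
\label{eqn:euler}
C\alpha=u^{a-1}\beta,\qquad u^a=Cv\quad\beta\text{-a.e.},\qquad u^a\leq Cv\quad\sigma\text{-a.e.}
\end{equation}
\end{defn}

For a critical pair, $u$ and $v$ are positive and $\beta$-almost everywhere finite, and
\[ \mu:=u\alpha=v\beta=C^{-1}u^a\beta \]
is a probability measure without atoms. We call the pair \emph{balanced} if $\mu$ is.

\begin{prop}
\label{prop:comparison}
Every $(a,C)$-critical pair satisfies $\delta_{t,t}(\beta)\leq a\,\delta_{s,t}(\alpha)$.
\end{prop}

\begin{proof}
For $\mu$-almost every $x$ and $\sigma$-almost every $y$, equations~\eqref{eqn:euler} and convexity give
\[ \frac{v(y)}{v(x)}\geq\left(\frac{u(y)}{u(x)}\right)^a\geq1+a\left(\frac{u(y)}{u(x)}-1\right). \]
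Since $t\geq1$, Theorem~\ref{thm:commutator} shows that $R_t(x,y)\,d\sigma(y)$ is a probability measure. Integrating against it yields
\[ 1-\frac{R_tv}{v}\leq a\left(1-\frac{R_tu}{u}\right)\qquad\mu\text{-a.e.} \]
Now integrate against $\mu=v\beta=u\alpha$ and apply~\eqref{eqn:deficit} to both sides.
\end{proof}

\begin{remark}
\label{rk:range}
The assumption $t\geq1$ is essential to this proof. If $t<1$, then $b_t<0$ and the kernel of $R_t$ is negative near the diagonal. We do not know whether Theorem~\ref{thm:trace} remains true in that range.
\end{remark}

\section{The Frank--Lieb argument}
\label{sec:frank-lieb}

We vary the two measures simultaneously. Call an $(a,C)$-critical pair \emph{stable} if, for every $0\leq i\leq n$, every $b\in\bR$, and all sufficiently small $|\varepsilon|$, the measures $\alpha_\varepsilon:=(1+\varepsilon x^i)\alpha$ and $\beta_\varepsilon:=(1+\varepsilon bx^i)\beta$ satisfy
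\begin{equation}
\label{eqn:stable}
\int(K_s\alpha_\varepsilon)^a\,d\beta_\varepsilon\leq C\,I_s(\alpha_\varepsilon)^{a/2}I_t(\beta_\varepsilon)^{1/2}.
\end{equation}
Set
\[ D(a):=2k(an-t)-2la(n-as). \]
Since $k>l$ and $s<t$,
\begin{equation}
\label{eqn:D}
D(p)=2p\bigl(k(n-s)-l(n-t)\bigr)>0 .
\end{equation}

\begin{prop}
\label{prop:stable}
Let $(\alpha,\beta)$ be a balanced, stable, $(a,C)$-critical pair. Then
\begin{equation}
\label{eqn:key}
D(a)\,\delta_{s,t}(\alpha)\leq n(t-as)
\qquad\text{and}\qquad
C\leq\alpha(S^n)^{-a}.
\end{equation}
If $a=p$, then $\alpha=\sigma$ and $\beta=C\sigma$.
\end{prop}

\begin{proof}
Put
\[ \eta_i:=\frac{K_s(x^i\alpha)}{u},\qquad A_i:=I_s(x^i\alpha),\qquad B_i:=I_t(x^i\beta). \]
Then $|\eta_i|\leq1$ almost everywhere with respect to $\mu$. The symmetry of $K_s$ and the balancing condition give
\[ \int\eta_i\,d\mu=\int x^i\,d\mu=0,\qquad \int x^i\eta_i\,d\mu=A_i . \]
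Moreover, $I_s(\alpha_\varepsilon)=1+\varepsilon^2A_i$ and $I_t(\beta_\varepsilon)=1+\varepsilon^2b^2B_i$. The left side of~\eqref{eqn:stable} equals $C\int(1+\varepsilon\eta_i)^a(1+\varepsilon bx^i)\,d\mu$. Comparing the coefficients of $\varepsilon^2$, we find that
\[ a(a-1)\int\eta_i^2\,d\mu+2abA_i\leq aA_i+b^2B_i . \]
Let $A:=\sum A_i$ and $B:=\sum B_i$; both are positive by~\eqref{eqn:trace-formula}. Since $\sum(x^i)^2=1$, the Cauchy--Schwarz inequality gives $\sum\int\eta_i^2\,d\mu\geq A^2$. Sum over $i$, take $b=aA/B$, and divide by $aA^2$. The result is $a-1+a/B\leq1/A$, or equivalently
\[ a\,\frac{A}{1+A}\leq\frac{B}{1+B}. \]
By~\eqref{eqn:trace-formula}, this says that
\[ a\,\frac{s+2k\delta_{s,s}(\alpha)}{n+2k\delta_{s,s}(\alpha)}\leq\frac{t+2l\delta_{t,t}(\beta)}{n+2l\delta_{t,t}(\beta)} . \]
Each fraction is increasing in its deficit. Writing $\delta:=\delta_{s,t}(\alpha)$, we deduce from~\eqref{eqn:monotone} and Proposition~\ref{prop:comparison} that
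\[ a\,\frac{s+2k\delta}{n+2k\delta}\leq\frac{t+2la\delta}{n+2la\delta}. \]
Clearing denominators gives
\[ D(a)\delta+4kla(a-1)\delta^2\leq n(t-as), \]
which proves the first inequality in~\eqref{eqn:key}. The second follows from Jensen's inequality:
\[ 1\geq\beta(S^n)=\int v^{-1}\,d\mu=C\int u^{-a}\,d\mu\geq C\left(\int u^{-1}\,d\mu\right)^a=C\,\alpha(S^n)^a . \]
If $a=p$, then~\eqref{eqn:D} and~\eqref{eqn:key} force $\delta=0$. Hence $\alpha=\sigma$ by~\eqref{eqn:coercive}. Then $u=1$, and $\beta=C\sigma$ by~\eqref{eqn:euler}.
\end{proof}

\begin{lem}
\label{lem:euler}
Let $1<a\leq p$, and let $(u,\beta)$ attain the supremum~\eqref{eqn:Ca}. After replacing $u$ by $-u$ if necessary, $u=K_s\alpha$ for a stable $(a,C_a)$-critical pair $(\alpha,\beta)$.
\end{lem}

\begin{proof}
Write $C=C_a$ and $h:=C^{-1}|u|^{a-2}u$. Varying $u$ gives $\int\varphi h\,d\beta=E_s(\varphi,u)$ for all $\varphi\in H_s$. By Lemma~\ref{lem:trace}(i), $u=K_s\alpha$ for the signed measure $\alpha:=h\beta$. In particular, $I_s(\alpha)=1$.

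Let $w:=K_s|\alpha|$. H\"older's inequality and the definition of $C$ give
\[ I_s(|\alpha|)=\int w|h|\,d\beta\leq C^{-1/a}\lVert w\rVert_{L^a(\beta)}\leq E_s(w)^{1/2}=I_s(|\alpha|)^{1/2}. \]
Thus $4I_s(\alpha_+,\alpha_-)=I_s(|\alpha|)-I_s(\alpha)\leq0$. The kernel is strictly positive, so one of $\alpha_\pm$ vanishes, and we may assume that $\alpha\geq0$. By Lemma~\ref{lem:trace}(ii), the positive function $u=K_s\alpha$ represents the trace for every measure in $\mM_t$.

Next let $\gamma\in\mM_t$, and let $v:=K_t\beta$. For $\varepsilon>0$ we have
\[ \int u^a\,d(\beta+\varepsilon\gamma)\leq C\,I_t(\beta+\varepsilon\gamma)^{1/2}, \]
and equality holds at $\varepsilon=0$. Hence $\int u^a\,d\gamma\leq C\int v\,d\gamma$. Taking for $\gamma$ the restrictions of $\sigma$ and of $\beta$ to Borel sets shows that $u^a\leq Cv$ almost everywhere with respect to both measures. Since $\int u^a\,d\beta=C=C\int v\,d\beta$, equality holds $\beta$-almost everywhere. This proves~\eqref{eqn:euler}. Stability is immediate from the definition of $C_a$.
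\end{proof}

We can now prove the first three main results.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
For each $1<a<p$, Lemmas~\ref{lem:existence} and~\ref{lem:euler} provide a balanced, stable, $(a,C_a)$-critical pair $(\alpha_a,\beta_a)$. Let $a\to p$. By~\eqref{eqn:D} and the first inequality in~\eqref{eqn:key}, $\delta_{s,t}(\alpha_a)\to0$. Then $\alpha_a(S^n)\to1$ by~\eqref{eqn:coercive}, and so $C_a\to1$ by the second inequality in~\eqref{eqn:key}. For smooth $u$, we may pass to the limit in
\[ \int|u|^a\,d\beta\leq C_aE_s(u)^{a/2}I_t(\beta)^{1/2} \]
to obtain~\eqref{eqn:trace}. The general case follows by density. Thus $C_p=1$.

Suppose that $u\neq0$ and that equality holds in~\eqref{eqn:trace}. After scaling, $(u,\beta)$ is a maximizer for $C_p$. By~\eqref{eqn:covariance} and~\eqref{eqn:transform}, so is $(u^\Phi,\beta^\Phi)$ for every $\Phi\in\Conf(S^n)$. Moreover, $|u^\Phi|^p\beta^\Phi=\Phi_\ast(|u|^p\beta)$, and Hersch's lemma lets us choose $\Phi$ so that this measure is balanced. Lemma~\ref{lem:euler} and Proposition~\ref{prop:stable} then give $u^\Phi=\pm1$ and $\beta^\Phi=\sigma$. Since $\Phi_\ast(\Omega_\xi^n\sigma)=\sigma$, this means that $u=\pm\Omega_\xi^s$ and $\beta=\Omega_\xi^{n-t}\sigma$. Conversely, these pairs are conformal images of $(\pm1,\sigma)$, and so give equality.
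\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis, $\beta:=K_t^{-1}(u^p)\,\sigma$ belongs to $\mM_t$. It satisfies
\[ \int u^p\,d\beta=I_t(\beta)=E_t(u^p). \]
Hence~\eqref{eqn:trace} becomes~\eqref{eqn:main}, and equality forces $u=c\,\Omega_\xi^s$. Conversely,~\eqref{eqn:covariance} gives $E_s(\Omega_\xi^s)=E_t(\Omega_\xi^t)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Normalize $E_s(u)=1$, and set
\[ C:=E_t(u^p)^{1/2},\qquad \alpha:=K_s^{-1}(u)\,\sigma,\qquad \beta:=C^{-1}K_t^{-1}(u^p)\,\sigma . \]
Then $\beta\geq0$ and $I_s(\alpha)=I_t(\beta)=1$. The Euler equation of the quotient is $C\alpha=u^{p-1}\beta$, so $(\alpha,\beta)$ is a $(p,C)$-critical pair. The hypotheses are invariant under $u\mapsto u^\Phi$, which replaces $\mu$ by $\Phi_\ast\mu$. We may therefore assume that the pair is balanced.

The functions $u_\varepsilon:=K_s\alpha_\varepsilon$ converge to $u$ in $C^\infty$ as $\varepsilon\to0$. The Cauchy--Schwarz inequality and local minimality give
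\[ \int u_\varepsilon^p\,d\beta_\varepsilon\leq E_t(u_\varepsilon^p)^{1/2}I_t(\beta_\varepsilon)^{1/2}\leq C\,E_s(u_\varepsilon)^{p/2}I_t(\beta_\varepsilon)^{1/2} \]
for small $|\varepsilon|$. Thus the pair is stable, and Proposition~\ref{prop:stable} gives $u=1$. Undoing the scaling and the conformal transformation completes the proof.
\end{proof}

\begin{remark}
\label{rk:endpoints}
The two endpoints follow by taking limits. First, if $h\geq0$ is smooth, then $I_t(h\sigma)\leq\lVert h\rVert^2$. Letting $l\to0$ in~\eqref{eqn:trace} gives
\[ \int|u|^{n/(2s)}h\,d\sigma\leq E_s(u)^{n/(4s)}\lVert h\rVert , \]
and the supremum over $h$ yields~\eqref{eqn:beckner}.

Second, suppose that $w\in C^\infty(S^n)$ and $L_{2l}(e^{tw})\geq0$. Apply Theorem~\ref{thm:main} to $u=e^{sw}$ and let $s\to0$. Since $s/\kappa_s(j)\to\Gamma(j+n)/(\Gamma(n)\Gamma(j))$ for $j\geq1$, we obtain
\[ \frac1t\log E_t(e^{tw})\leq2\int w\,d\sigma+\frac1{(n-1)!}\int w\,L_nw\,d\sigma , \]
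where $L_n$ has eigenvalues $\Gamma(j+n)/\Gamma(j)$. For such $w$, this strengthens the Beckner--Onofri inequality~\cite{Beckner}, in which $E_t(e^{tw})$ is replaced by the smaller quantity $(\int e^{nw}\,d\sigma)^{2t/n}$.
\end{remark}

\section{The sign condition}
\label{sec:sign}

When $l=1$, we show that a maximizer of the unconstrained problem has nonnegative scalar curvature, so that Theorem~\ref{thm:trace} applies to it. The first two steps adapt arguments given for $k=2$ in~\cite{FGWW}.

\begin{proof}[Proof of Theorem~\ref{thm:sign}(i)]
Here $t=\frac{n-2}2$. Stereographic projection identifies $H_s$ with $\dot W^{k,2}(\bR^n)$. Up to positive constants, it identifies $E_s(u)$ with $\lVert(-\Delta)^{k/2}u\rVert_{L^2(\bR^n)}^2$, and $E_t(|u|^p)$ with
\begin{equation}
\label{eqn:N}
\mN(u):=p^2\int_{\bR^n}|u|^{2p-2}|\nabla u|^2\,dx=\frac{p^2}{2p-1}\int_{\bR^n}|u|^{2p-2}u\,(-\Delta u)\,dx .
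\end{equation}
The Sobolev embeddings give $\nabla^ju\in L^{n/(s+j)}$ for $j=0,1,2$. By H\"older's inequality, both integrals in~\eqref{eqn:N} are continuous on $\dot W^{k,2}$, and $u\mapsto|u|^p$ is continuous from $\dot W^{k,2}$ to $\dot W^{1,2}$. Let $S<\infty$ be the supremum of $\mN$ on the unit sphere of $\dot W^{k,2}$.

\emph{Step 1: $S$ is attained.} Let $u_m$ be a maximizing sequence. By H\"older's inequality, $\lVert u_m\rVert_{L^{n/s}}$ is bounded away from zero. A theorem of G\'erard~\cite{Gerard} states that a bounded sequence in $\dot W^{k,2}$ with this property has, after translations and dilations, a subsequence with a nonzero weak limit $u$. By Rellich's theorem, we may also assume that $(u_m,\nabla u_m)\to(u,\nabla u)$ almost everywhere.

The functions
\[ F(z,\zeta):=|z|^{2p-2}|\zeta|^2,\qquad G(z,\zeta):=|z|^{n/s}+|\zeta|^{n/(s+1)} \]
are continuous, and both have degree one under $(z,\zeta)\mapsto(\tau^{s/n}z,\tau^{(s+1)/n}\zeta)$. Consequently, for every $\varepsilon>0$ there is an $N_\varepsilon$ such that
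\[ |F(X+Y)-F(X)|\leq\varepsilon G(X)+N_\varepsilon G(Y). \]
The Brezis--Lieb argument~\cite{BrezisLieb} therefore gives $\mN(u_m)=\mN(u)+\mN(u_m-u)+o(1)$. If $\theta\in(0,1]$ is the squared norm of $u$, it follows that $S\leq S(\theta^p+(1-\theta)^p)$. Since $p>1$, we get $\theta=1$, and $u$ is a maximizer.

\emph{Step 2: up to sign, every maximizer is positive and superharmonic.} Let $u$ be a maximizer, and put $h:=(-\Delta)^{k/2}u$ and $w:=(-\Delta)^{-k/2}|h|$. Then $w$ has the same norm as $u$. Since $k\geq2$, positivity of the Riesz kernels gives $|u|\leq w$ and $|\Delta u|\leq-\Delta w$. If $h$ changed sign, then $|u|<w$ almost everywhere, and~\eqref{eqn:N} would give $\mN(u)<\mN(w)$. So we may assume that $h\geq0$. Then $\Delta u\leq0$, and $u$ is locally bounded below by positive constants.

\emph{Step 3: $u^p$ is superharmonic.} For $z\in\bR^n$, the Kelvin transform
\[ u_z(y):=|y-z|^{-2s}u\left(z+\frac{y-z}{|y-z|^2}\right) \]
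is again a positive maximizer, so $\Delta u_z\leq0$ by Step~2. In terms of $u$, this says that
\[ \operatorname{div}\bigl(|x-z|^{-4t}\nabla(|x-z|^{2s}u)\bigr)\leq0 \]
away from $z$. Expanding, we obtain
\[ \Delta u-4(t-s)\bigl(q\cdot\nabla u+s|q|^2u\bigr)\leq0,\qquad q:=\frac{x-z}{|x-z|^2}. \]
For almost every $x$, this holds for all $z\in\mathbb{Q}^n$, hence for a dense set of $q$, and hence for all $q\in\bR^n$. The choice $q=-\nabla u/(2su)$ gives
\[ \Delta u+(p-1)\frac{|\nabla u|^2}{u}\leq0 . \]
The local lower bound on $u$ and the Sobolev embeddings above show that $u^p\in W^{2,1}_{\mathrm{loc}}$. Thus $\Delta u^p\leq0$ as a distribution. By density, $\int\nabla u^p\cdot\nabla\varphi\,dx\geq0$ for all nonnegative $\varphi\in\dot W^{1,2}$.

\emph{Step 4: conclusion.} Return to the sphere. By Step~3, $\beta:=K_t^{-1}(u^p)$ is a nonnegative measure, and $I_t(\beta)=E_t(u^p)$ by~\eqref{eqn:parseval}. If $u_m$ are smooth and converge to $u$ in $H_s$, then $\int|u_m|^p\,d\beta=E_t(|u_m|^p,u^p)$. In the limit, $\int|u|^p\,d\beta=E_t(u^p)$. Theorem~\ref{thm:trace} now gives $E_t(u^p)\leq E_s(u)^p$, with equality only if $u$ is a multiple of some $\Omega_\xi^s$. Since $u$ was an arbitrary maximizer, and since these multiples do give equality, the proof is complete.
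\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}(ii)]
The condition $n\geq10k-8l$ is equivalent to $p\leq\frac54$. Let $u_\varepsilon:=\varepsilon+(x^0)^2$. As $\varepsilon\to0^+$, the energies $E_s(u_\varepsilon)$ stay bounded, and $u_\varepsilon^p\to|x^0|^{2p}$ uniformly. The third derivative of the limit across the equator is comparable to $|x^0|^{2p-3}$, which is not square integrable. Since $l\geq3$, the limit does not belong to $W^{l,2}(S^n)$. Weak compactness of bounded sets in $W^{l,2}(S^n)$ then forces $E_t(u_\varepsilon^p)\to\infty$.
\end{proof}

\end{document}
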